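\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\el}{{\bf e}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\subjclass[2020]{35J20, 35A23, 35B33, 46E35}

\title[A short proof of the Trudinger-Moser threshold]{A short proof of the sharp threshold \\ for Trudinger-Moser maximizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ibrahim, Masmoudi, Nakanishi and Sani determined, to the third order, the nonlinearity which separates existence from non-existence of maximizers for the critical Trudinger-Moser inequalities on the plane and on the disk. We give a short self-contained proof of their theorems. The heights of a function are parametrized by quantiles of the nonlinear energy, after which the expansion follows from the Schwarz inequality and a pointwise maximization. No Euler-Lagrange equation is used, and Ap\'ery's constant comes from a single integral.
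\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Moser \cite{Mo} proved that $\int_D e^{u^2}dx$ is bounded on the set of $u\in H^1_0(D)$ with $\|\nabla u\|_2^2\le4\pi$, where $D\subset\R^2$ is the unit disk. On the whole plane, the corresponding scale invariant problem is to bound
\[
 \cS(g):=\sup\bigl\{\cR(g,u)\bigm| 0\ne u\in H^1(\R^2),\ \|\nabla u\|_2^2\le4\pi\bigr\},
 \quad \cR(g,u):=\frac{\int_{\R^2}g(u^2)dx}{\|u\|_2^2}.
\]
Ibrahim, Masmoudi and Nakanishi \cite{IMN} showed that the largest admissible growth of $g$ is $s^{-1}e^s$, and that compactness is lost at this growth. Let $\cG$ denote the class of continuous $g:[0,\infty)\to\R$ with
\begin{equation}\label{class}
 \lim_{s\to\infty}se^{-s}g(s)=1,\qquad \lim_{s\to+0}g(s)/s=0.
\end{equation}

Whether such critical suprema are attained depends on lower order terms. Carleson and Chang \cite{CC} found a maximizer for Moser's inequality by computing the level of concentrating sequences and then exceeding it. Mancini and Martinazzi \cite{MM} and Thizy \cite{T} studied perturbations of $e^{u^2}$ through expansions of concentrating solutions. For the constraint on the full $H^1(\R^2)$ norm, see \cite{Ruf} and the recent papers \cite{CJLZ,GL}.

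For the class $\cG$, the threshold was found by Ibrahim, Masmoudi, Nakanishi and Sani \cite{IMNS}. The purpose of this paper is to give a simpler proof of their result, which we now state. Let $\gamma$ be Euler's constant, and put
\[
 \cS_\infty:=e^{2-2\gamma},\qquad c_E:=4+2\zeta(3),\qquad \el_L^s:=e^s1_{\{s>L^2\}}.
\]

\begin{thm}[{\cite[Theorem 1.1]{IMNS}}]\label{thm:main}
Every $g\in\cG$ satisfies $\cS_\infty\le\cS(g)<\infty$, and $\cS(g)=\cS_\infty$ if the supremum is not attained. Moreover, there is an absolute constant $C_*>0$ with the following property. Let $0<p\le3$, $q>p$, $a>0$ and $b\in\R$, with $a\ge C_*$ if $p=3$. Then $\cS(g)$ is attained if $g\in\cG$ satisfies, for some $L>0$, one of
\begin{enumerate}
\item $g(s)\ge s^{-1}\el_L^s[1-c_Es^{-2}+as^{-p}]$ for all $s>0$,
\item $g(s)\ge s^{-1}\el_L^s[1-c_Es^{-2}+bs^{-q}]+as^{1+p}$ for all $s>0$.
\end{enumerate}
It is not attained if $g\in\cG$ satisfies, for some $L\ge L_*(a,b,p,q)$, one of
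\begin{enumerate}\setcounter{enumi}{2}
\item $g(s)\le s^{-1}\el_L^s[1-c_Es^{-2}-as^{-p}]$ for all $s>0$,
\item $g(s)\le s^{-1}\el_L^s[1-c_Es^{-2}+bs^{-q}]-as^{1+p}$ for all $s>0$.
\end{enumerate}
\end{thm}

The same argument gives the companion result on the disk. Let $c_D:=\frac32+2\zeta(3)$ and
\[
 \cS^D(g):=\sup\Bigl\{|D|^{-1}\int_Dg(u^2)dx\Bigm|u\in H^1_0(D),\ \|\nabla u\|_2^2\le4\pi\Bigr\}.
\]

\begin{thm}[{\cite[Theorem 1.2]{IMNS}}]\label{thm:disk}
Theorem \ref{thm:main} remains true when $\cS(g)$ is replaced by $\cS^D(g)$, $\cS_\infty$ by $e$, $\cG$ by the class of continuous $g$ with $g(0)=0$ and $\lim_{s\to\infty}e^{-s}g(s)=1$, and, in {\rm(1)--(4)}, $s^{-1}\el_L^s$ by $\el_L^s$, $1-c_Es^{-2}$ by $1-s^{-1}-c_Ds^{-2}$, and $s^{1+p}$ by $s^p$.
\end{thm}

The proof in \cite{IMNS} cuts a radial function where its kinetic energy is halved. It maximizes over the inner part, approximates the solution of the Euler-Lagrange equation by a soliton, solves the linearized equation, and matches the result with an expansion of the optimal radial Sobolev inequality for the outer part. The proof below has none of these steps.

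The main idea is to integrate over heights. Let $e^{-T(h)}$ be the area of $\{u>h\}$. The nonlinear energy $\int G(u)dx$ is essentially $Z=\int G'(h)e^{-T(h)}dh$. We parametrize the heights as $h=Q(y)$, $0<y<1$, so that the part of $Z$ above $Q(y)$ is $(1-y)^2Z$. Then
\begin{equation}\label{idea}
 \log Z=\av{\log\frac{G'(Q)Q'}{2(1-y)}}-\av{T(Q)},
 \qquad \av{f}:=\int_0^1f(y)\,2(1-y)\,dy.
\end{equation}
The last term is linear in $T$. The weight $2(1-y)$ is chosen so that the Schwarz inequality bounds it sharply in terms of the single number $\mu=\int_0^1Q\,dy$. The first term involves $Q$ alone. In the variable $\phi=\mu yQ'$, the leading part of the difference is $\log\cS_\infty-\av{\phi-1-\log\phi}$, which can be maximized pointwise. The next two orders are obtained by completing a square, and $\zeta(3)$ enters through $\int_0^1(1-y)^{-1}\log^2y\,dy$. The only a priori estimate is a comparison of the areas at two heights. It also proves $\cS(g)<\infty$, so neither \cite{Mo} nor \cite{IMN} is needed as an input.

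Several ingredients come from earlier work. The comparison with the concentration level is the scheme of \cite{CC}. The logarithmic variable is Moser's, and the comparison of two heights is a variant of the arguments of \cite{Mo} and Adams \cite{Ad}. From \cite{IMNS} we take the use of the Bessel potential in the tail, and the way in which the perturbations in (1)--(4) are weighed against the error term. Formula \eqref{idea} is a case of the Gibbs variational principle, whose use for exponential inequalities goes back to \cite{Be,CL}. The closest work in method is that of Li and Sun \cite{LS}. They combine the Gibbs principle, monotone transport and the Legendre transform of $\phi-1-\log\phi$ to study the extremals of the unperturbed inequality on a ball. Their measure lives on the radial variable. Ours lives on the heights, which is what accommodates a general $G$ and reduces the constraints to the number $\mu$. Finally, Nakanishi's account \cite{N} of \cite{IMNS} announces an extension to higher dimensions and improvements of the proof. Only its opening part was available to us, so the comparison above is with \cite{IMNS}.

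Section \ref{sect:not} fixes the notation. Section \ref{sect:red} proves the a priori estimate and deduces Theorem \ref{thm:main} from one asymptotic statement, Lemma \ref{lem:key}. The two terms of \eqref{idea} are treated in Sections \ref{sect:lin} and \ref{sect:exp}, which prove that lemma. Section \ref{sect:disk} deals with the disk, and Appendix \ref{app} lists the integrals used.

\section{Notation}\label{sect:not}
Constants denoted by $C$, or implicit in $\lesssim$ and $O(\cdot)$, are absolute unless we say otherwise.

Symmetric decreasing rearrangement preserves the distribution of $|u|$ and does not increase $\|\nabla u\|_2$. Dilations preserve $\|\nabla u\|_2$ and $\cR(g,u)$. So it suffices to consider radial non-increasing $u\ge0$ with $\|u\|_2=1$, both for the value of $\cS(g)$ and for its attainment. We regard $u$ as a function of $t=-\log(\pi|x|^2)$ and write $dx=e^{-t}dt$. Then $\cS(g)=\sup_{u\in X}\int g(u^2)dx$, where $X$ is the set of non-decreasing, locally absolutely continuous $u:\R\to[0,\infty)$ with
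\[
 K(u):=\int_\R\dot u^2dt\le1,\qquad M(u):=\int_\R u^2e^{-t}dt=1.
\]
By monotonicity, $u(t)\le e^{t/2}$ for $u\in X$. For $h>0$ let
\[
 T(h):=\sup\{t\mid u(t)\le h\}\in(-\infty,\infty],\qquad A(h):=e^{-T(h)}.
\]
Thus $A(h)$ is the area of $\{u>h\}$, and $u(T(h))=h$ whenever $T(h)<\infty$. For $h\ge3$ put
\[
 E(h):=h^{-2}e^{h^2},\qquad G(h):=E(h)(1-c_Eh^{-4}),\qquad \rho(h):=E(h)A(h).
\]
Then $E/2\le G\le E$, and both $E'$ and $G'$ lie in $(0,2hE]$. In particular, the layer cake formula gives
\begin{equation}\label{cake}
 \int_{\ell<u\le\ell'}E(u)dx\le\rho(\ell)+\int_\ell^{\ell'}2h\rho(h)dh\qquad(3\le\ell<\ell'\le\infty).
\end{equation}

For functions of $y\in(0,1)$, $\av{f}$ is the average defined in \eqref{idea}, and $\|f\|$ is the norm of $L^2((0,1),dy)$. We also put $\lambda(y):=-\log(y(1-y))>1$.

\section{Reduction to a single height}\label{sect:red}
We first show that the nonlinear energy of any $u\in X$ is located near one height.

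\begin{lem}\label{lem:two}
If $u\in X$ and $0<1/k\le h\le k$, then $A(h)^3A(k)\le e^8k^8e^{-(h+k)^2}$.
\end{lem}
\begin{proof}
We may assume $T(k)<\infty$. At $t_0:=-2\log k$ we have $u(t_0)\le1/k$, so $t_0\le T(h)\le T(k)$. Let $f:=1_{(t_0,T(h))}+1_{(t_0,T(k))}$. Then $\int f\dot u\,dt\ge h+k-2/k\ge0$, and the Schwarz inequality yields
\[
 (h+k)^2-8\le(h+k-2/k)^2\le\int f^2dt=3T(h)+T(k)+8\log k.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:loc}
To each $u\in X$ one can assign a height $m\ge3$ such that
\begin{gather}
 \rho(h)\lesssim e^{-m|h-m|/10}\qquad(h\ge\max(3,m/2)),\label{loc1}\\
 \int_{u>3}E(u)dx\lesssim1,\qquad\int_{3<u\le m/2}E(u)dx\lesssim e^{-m/4},\label{loc2}\\
 \int_{u>\ell}E(u)dx\lesssim e^{-\ell/4}\qquad(\ell\ge2m).\label{loc3}
\end{gather}
If $\int_{u>3}E(u)dx\ge1$, then also $A(1/m)\gtrsim m^2$.
\end{lem}
\begin{proof}
For $3\le h\le k$ we have $(k/h)^6\le e^{6(k-h)/h}\le e^{h(k-h)}$. So Lemma \ref{lem:two} gives
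\begin{equation}\label{rho2}
 \rho(h)^3\rho(k)\le e^8(k/h)^6e^{-2h(k-h)}\le e^{8-h(k-h)}.
\end{equation}
Taking $h=k$ shows that $\rho\le e^2$. Choose $m\ge3$ with $\rho\le2\rho(m)$ on $[3,\infty)$. Then \eqref{rho2}, applied to the pair $h,m$ in increasing order, implies
\[
 \rho(h)\lesssim\rho(m)^{1/5}e^{-\min(h,m)|h-m|/5}\qquad(h\ge3).
\]
The exponential is at most $e^{-m|h-m|/10}$ for $h\ge m/2$, and at most $e^{-mh/10}$ for $h\notin(m/2,2m)$. Together with \eqref{cake}, this proves \eqref{loc1}--\eqref{loc3}, as well as $\int_{u>3}E(u)dx\lesssim\rho(m)^{1/5}$.

If the last integral is at least $1$, then $\rho(m)\gtrsim1$, that is, $T(m)\le m^2-2\log m+C$. By Schwarz, $T(m)-T(1/m)\ge(m-1/m)^2\ge m^2-2$. Hence $A(1/m)\gtrsim m^2$.
\end{proof}

The following lemma is proved in Sections \ref{sect:lin} and \ref{sect:exp}.

\begin{lem}\label{lem:key}
{\rm(i)} Every $u\in X$, with $m$ as in Lemma \ref{lem:loc}, satisfies
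\[
 \int_{u>3}G(u)dx\le\cS_\infty+Cm^{-6}.
\]
{\rm(ii)} For every large $\mu$ there is $u_\mu\in X$ such that $u_\mu\le2\mu$ and
\[
 \int_{u_\mu>\mu/2}G(u_\mu)dx\ge\cS_\infty-C\mu^{-6}.
\]
Its areas satisfy $A(1/\mu)\gtrsim\mu^2$ and, for each fixed $\delta>0$, $A(\delta)=o(e^{-\delta\mu/2})$ as $\mu\to\infty$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $g\in\cG$. Up to a constant depending on $g$, $|g(h^2)|$ is bounded by $h^2$ for $h\le3$ and by $E(h)$ for $h>3$. So $\cS(g)<\infty$ by \eqref{loc2}.

\emph{The concentration level.} If $u_n\in X$ converge pointwise to $u$, and $\{u=L\}$ is a null set, then
\begin{equation}\label{low}
 \int_{u_n\le L}g(u_n^2)dx\to\int_{u\le L}g(u^2)dx.
\end{equation}
Indeed, the part $t<t_*$ is uniformly small as $t_*\to-\infty$, because $u_n\le e^{t/2}$, $g(s)=o(s)$ and $M(u_n)=1$. On $t>t_*$ we have bounded convergence.

Since $A(\delta)\to0$ for every $\delta>0$, the functions $u_\mu$ tend to $0$ pointwise. Also $g(h^2)/G(h)\to1$ as $h\to\infty$. So \eqref{low}, with $L$ large, and Lemma \ref{lem:key}(ii) give $\cS(g)\ge\cS_\infty$.

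Now let $u_n\in X$ be a maximizing sequence. By Arzel\`a-Ascoli we may assume that $u_n\to u$ locally uniformly, and then $K(u)\le1$ and $M(u)\le1$. Suppose $u\not\equiv0$. Then there is $\delta\in(0,1)$ such that the areas of $u_n$ satisfy $A_n(\delta)\ge\delta$ for large $n$. Lemma \ref{lem:two} gives
\[
 A_n(k)\le e^8\delta^{-3}k^8e^{-k^2-2\delta k}\qquad(k\ge1/\delta).
\]
By \eqref{cake}, $\int_{u_n>L}E(u_n)dx\to0$ as $L\to\infty$, uniformly in large $n$. With \eqref{low}, this implies $\int g(u^2)dx=\cS(g)>0$. As $M(u)\le1$, $u$ is a maximizer.

Suppose instead $u\equiv0$. For every $L\ge3$ and $n$,
\[
 \int_{u_n>L}G(u_n)dx\le\cS_\infty+CL^{-6},
\]
by \eqref{loc3} if the height of $u_n$ is at most $L/2$, and by Lemma \ref{lem:key}(i) otherwise. Using \eqref{low} and letting $L\to\infty$, we get $\cS(g)\le\cS_\infty$. This proves the first assertion of the theorem.

\emph{Existence.} It is enough to show $\int g(u_\mu^2)dx>\cS_\infty$ for some $\mu$. In (1) and (2) the square bracket is positive for large $s$, and $\el_L^s=0$ for $s\le L^2$. So, as $\mu\to\infty$, the term containing the bracket contributes at least $-o(e^{-L\mu/2})$ on $\{u_\mu\le\mu/2\}$. For $\mu/2<h\le2\mu$ and large $\mu$, we have respectively
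\begin{align*}
 g(h^2)&\ge G(h)\bigl[1+a(2\mu)^{-2p}\bigr],\\
 g(h^2)&\ge G(h)\bigl[1-2|b|(\mu/2)^{-2q}\bigr]+ah^{2+2p}.
\end{align*}
Moreover $\int u_\mu^{2+2p}dx\ge\mu^{-2-2p}A(1/\mu)\gtrsim\mu^{-2p}$. In both cases Lemma \ref{lem:key}(ii) gives
\[
 \int g(u_\mu^2)dx\ge\cS_\infty-C\mu^{-6}+C^{-1}a\mu^{-2p}-o(\mu^{-2p}),
\]
with an absolute $C$, since $p\le3$. This exceeds $\cS_\infty$ for large $\mu$ if $p<3$, or if $p=3$ and $a>C^2$.

\emph{Non-existence.} Assume (3) or (4), with $L\ge3$ so large that the bracket is at most $2$ for $s>L^2$. A maximizer $u\in X$ would satisfy $\int g(u^2)dx\ge\cS_\infty>2$, hence $\int_{u>L}E(u)dx\ge1$. For large $L$, \eqref{loc3} then forces $m>L/2$ and $\int_{L<u\le2m}E(u)dx\ge\frac12$. So Lemma \ref{lem:loc} yields
\begin{gather*}
 \int_{u>L}u^{-2p}E(u)dx\ge\tfrac12(2m)^{-2p},\qquad \int u^{2+2p}dx\gtrsim m^{-2p},\\
 \int_{u>L}u^{-2q}E(u)dx\lesssim e^{-m/4}+(m/2)^{-2q}.
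\end{gather*}
In both cases Lemma \ref{lem:key}(i) gives
\[
 \int g(u^2)dx\le\cS_\infty+Cm^{-6}-C^{-1}am^{-2p}+C|b|\bigl[e^{-m/4}+(m/2)^{-2q}\bigr].
\]
Since $m>L/2$, the right side is less than $\cS_\infty$ for $L\ge L_*(a,b,p,q)$, provided that $p<3$, or $p=3$ and $a>C^2$. This is a contradiction.
\end{proof}

\section{Quantiles and the linear problem}\label{sect:lin}
From now on $\mu$ is large and $\e:=\mu^{-2}$. A \emph{profile of mean $\mu$} is a locally Lipschitz function $Q=\mu+v/\mu$ on $(0,1)$ such that $Q'>0$ a.e., $\av{|\log Q'|}<\infty$, and
\begin{equation}\label{profile}
 \int_0^1v\,dy=0,\qquad Q\ge\mu/3,\qquad|v|\le C_0\lambda.
\end{equation}
Here $C_0$ is an absolute constant, large enough for the profiles constructed in Lemmas \ref{lem:quant} and \ref{lem:exp}. For a profile $Q$ we define
\[
 \cF(Q):=\av{\log\frac{G'(Q)Q'}{2(1-y)}}.
\]

\subsection{The profile of a function}
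\begin{lem}\label{lem:quant}
Let $u\in X$ have a large height $m$, and suppose $Z:=\int_{m/2}^\infty G'A\,dh\ge1$. Then there is a profile $Q$ of mean $\mu=m+O(1/m)$ such that $\log Z=\cF(Q)-\av{T(Q)}$.
\end{lem}
\begin{proof}
The function $P:=G'A/Z$ is a probability density on $(m/2,\sup u)$, where it is locally bounded above and away from zero. Define $Q(y)$ by $\int_{Q(y)}^\infty P\,dh=(1-y)^2$. Then $Q$ is locally Lipschitz, and
\begin{equation}\label{jac}
 P(Q)Q'=2(1-y)\quad\text{a.e.}
\end{equation}
By \eqref{loc1}, $P(h)\lesssim me^{-m|h-m|/20}$. The masses of $P$ below and above $Q(y)$ are at least $y$ and $(1-y)^2$, respectively. Hence $y^2(1-y)^2\lesssim e^{-m|Q(y)-m|/20}$, that is, $m|Q-m|\lesssim\lambda$. So $\mu:=\int_0^1Q\,dy=m+O(1/m)$, and \eqref{profile} follows. The bound on $P$ also shows that $\av{|\log P(Q)|}=\int P|\log P|\,dh<\infty$, so $\av{|\log Q'|}<\infty$ by \eqref{jac}. Finally, take the logarithm of \eqref{jac} and average.
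\end{proof}

\subsection{The linear problem}
Let $\beta$ be the smaller root of $\beta+1/\beta=\mu$, and put
\[
 W(\mu):=\mu/\beta+\log\beta^2+2\gamma.
\]
From $\beta\mu=1+\beta^2$ we get $\mu/\beta=\mu^2-1-\beta^2$ and $\beta^2=\e(1+\beta^2)^2=\e+2\e^2+O(\e^3)$. Therefore
\begin{equation}\label{W}
 W(\mu)=\mu^2-2\log\mu+2\gamma-1+\e+\e^2+O(\e^3).
\end{equation}

Let $B(t):=2K_0(2e^{-t/2})$, where $K_0$ is the modified Bessel function. We use the following classical properties \cite[\S\S9.6--9.7]{AS}. The function $B$ is positive and increasing, $\ddot B=e^{-t}B$, both $B$ and $\dot B$ decay faster than exponentially as $t\to-\infty$, and
\begin{equation}\label{B}
 B(t)=t-2\gamma+O(te^{-t}),\qquad\dot B(t)=1+O(te^{-t})\qquad(t\to\infty).
\end{equation}

\begin{lem}\label{lem:lin}
Let $Q$ be a profile of mean $\mu$.

{\rm(i)} Every $u\in X$ satisfies $\av{T(Q)}\ge W(\mu)-C\e^3$.

{\rm(ii)} Suppose that $|Q-\mu|\le1$ and that $Q'$ lies between two positive constants, which may depend on $\mu$. Then there is $u_\mu\in X$ with $u_\mu\le2\mu$ and $\av{T(Q)}\le W(\mu)+C\e^3$, whose areas obey the bounds in Lemma \ref{lem:key}{\rm(ii)}.
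\end{lem}
\begin{proof}
Let $h_0:=Q(+0)\ge\mu/3$.

(i) We may assume $\av{T(Q)}<\infty$. Let $t_0:=T(h_0)$. Since $\rho(h_0)\le e^2$, we have $t_0\gtrsim\mu^2$. For $t>t_0$, let $f(t)$ be the length of the interval $\{y\mid T(Q(y))>t\}$. Its right endpoint is $1$, so its measure for $2(1-y)dy$ is $f(t)^2$. By Fubini,
\begin{equation}\label{f}
 \int_{t_0}^\infty f\dot u\,dt=\int_0^1(Q-h_0)dy=\mu-h_0,\qquad\int_{t_0}^\infty f^2dt=\av{T(Q)}-t_0.
\end{equation}
For $t\le t_0$, let $\psi(t):=B(t-\log\beta^2)/\dot B(t_0-\log\beta^2)$. Then $\ddot\psi=\beta^2e^{-t}\psi$ and $\dot\psi(t_0)=1$. Integration by parts and \eqref{B} give
\begin{align*}
 \int_{-\infty}^{t_0}(\dot\psi\dot u+\beta^2e^{-t}\psi u)dt&=h_0,\\
 \int_{-\infty}^{t_0}(\dot\psi^2+\beta^2e^{-t}\psi^2)dt&=\psi(t_0)=t_0-\log\beta^2-2\gamma+O(e^{-\mu}).
\end{align*}
Add these identities to those in \eqref{f}. Since $K(u)+\beta^2M(u)\le1+\beta^2=\beta\mu$, the Schwarz inequality yields
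\[
 \mu^2\le\beta\mu\,\bigl[\av{T(Q)}-\log\beta^2-2\gamma+O(e^{-\mu})\bigr],
\]
which proves (i).

(ii) We follow the case of equality in (i), leaving a little room in the energy. Let $\alpha:=\beta(1-\mu^{-8})$, and define $t_1,t_0$ by $\alpha B(t_1)=h_0$ and $t_0:=t_1+\log\alpha^2$. By \eqref{B}, $t_1=h_0/\alpha+2\gamma+O(e^{-\mu})$, so $t_0,t_1\gtrsim\mu^2$. Put
\[
 u(t):=\alpha B(t-\log\alpha^2)\quad(t\le t_0),
\]
and define $u$ for $t>t_0$ by
\begin{equation}\label{theta}
 u(\theta(y)):=Q(y),\qquad\theta(y):=t_0+\int_0^y\frac{Q'(z)}{\alpha(1-z)}dz.
\end{equation}
Here $\theta$ is a locally bi-Lipschitz map of $(0,1)$ onto $(t_0,\infty)$, and $T(Q)=\theta$. Since $\int_0^1(1-y)Q'dy=\mu-h_0$, we have
\begin{equation}\label{inner}
 \int_{t_0}^\infty\dot u^2dt=\alpha(\mu-h_0),\qquad\av{T(Q)}=t_0+\frac{\mu-h_0}{\alpha}.
\end{equation}
Hence $\av{T(Q)}=\mu/\alpha+\log\alpha^2+2\gamma+O(e^{-\mu})=W(\mu)+O(\e^3)$.

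The equation for $B$ says that $e^{-t}B^2$ is the derivative of $\dot B^2-e^{-t}B^2$, and that $\dot B^2+e^{-t}B^2$ is the derivative of $B\dot B$. So by \eqref{B},
\[
 \int_{-\infty}^{t_1}e^{-t}B^2dt=1+O(e^{-\mu}),\qquad\int_{-\infty}^{t_1}\dot B^2dt=\frac{h_0}{\alpha}-1+O(e^{-\mu}).
\]
The mass on $t>t_0$ is at most $4\mu^2e^{-t_0}$. Thus $M(u)=1+O(e^{-\mu})$, and
\[
 K(u)=\alpha\mu-\alpha^2+O(e^{-\mu})=1-(\beta-\alpha)(\mu-\alpha-\beta)+O(e^{-\mu})\le1.
\]
Let $u_\mu(t):=u(t-\log M(u))$. Then $u_\mu\in X$, and the translation changes $T$ by $O(e^{-\mu})$. For $h\le h_0$, the areas of $u_\mu$ are
\[
 A(h)=M(u)^{-1}\alpha^{-2}\exp\bigl(-B^{-1}(h/\alpha)\bigr).
\]
The required bounds follow from \eqref{B} and $\alpha\mu\to1$.
\end{proof}

\section{The main expansion}\label{sect:exp}
\begin{lem}\label{lem:exp}
Every profile $Q$ of mean $\mu$ satisfies
\[
 \cF(Q)-W(\mu)\le\log\cS_\infty+C\e^3.
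\]
For each large $\mu$, some profile with the properties assumed in Lemma \ref{lem:lin}{\rm(ii)} satisfies $\cF(Q)-W(\mu)\ge\log\cS_\infty-C\e^3$.
\end{lem}
The proof occupies the next three subsections. For a profile $Q=\mu+v/\mu$, put
\[
 \phi:=yv'>0,\qquad v_0:=1+\log y,\qquad w:=v-v_0.
\]
Then $\int_0^1w\,dy=0$, $yw'=\phi-1$ and $|w|\lesssim\lambda$. All powers of $\lambda$ are integrable, and an integration by parts gives
\begin{equation}\label{mom}
 \av{\lambda^3\phi}=-\int_0^1v\,\bigl(2y(1-y)\lambda^3\bigr)'dy\lesssim\int_0^1\lambda^4dy\lesssim1.
\end{equation}
For $|f|\lesssim\lambda$, define
\[
 \cH f(y):=\frac1{2(1-y)}\int_y^1f(z)dz-\frac1{2y}\int_0^yf(z)dz.
\]
Then $|\cH f|\lesssim\lambda$, and $\|\cH f\|\le2\|f\|$ by Hardy's inequality. The function $2y(1-y)\cH f$ vanishes at $y=0,1$ like $O(y(1-y)\lambda)$, and its derivative is $\int_0^1f\,dz-f$. Since $w$ has mean zero, another integration by parts gives
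\begin{equation}\label{ibp}
 \int_0^1fw\,dy=\av{(\phi-1)\cH f}.
\end{equation}
We use this with $f=2(1-y)$, with $f=2(1-y)(2v_0-1)$ and with $f=w$. By \eqref{int1} and \eqref{int2}, the results are
\begin{equation}\label{three}
 \av{2v}=-\av{\phi},\qquad\av{(2v_0-1)w}=\av{\kappa(\phi-1)},\qquad\|w\|^2=\av{(\phi-1)\cH w},
\end{equation}
where
\[
 \kappa(y):=\frac{2-y}{1-y}\log\frac1y,\qquad 1\le\kappa\lesssim1+|\log y|.
\]

\subsection{Taylor expansion}
By the definition of $G$,
\[
 \log G'(h)=h^2+\log(2/h)-h^{-2}-(c_E+\tfrac12)h^{-4}+O(h^{-6}).
\]
Insert $Q=\mu(1+\e v)$ and $Q'=\phi/(\mu y)$. As $1+\e v\ge1/3$ and $|v|\lesssim\lambda$, we obtain
\begin{align*}
 \log\frac{G'(Q)Q'}{2(1-y)}={}&\mu^2-2\log\mu+\lambda+2v+\log\phi+\e(v^2-v-1)\\
 &+\e^2\bigl(\tfrac12v^2+2v-c_E-\tfrac12\bigr)+O(\e^3\lambda^3).
\end{align*}
Take the average, use $\av{\lambda}=2$ and $\av{2v}=-\av{\phi}$, and subtract \eqref{W}. This gives
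\begin{equation}\label{taylor}
\begin{split}
 \cF(Q)-W(\mu)={}&\log\cS_\infty-\av{\phi-1-\log\phi}+\e\av{v^2-v-2}\\
 &+\e^2\av{\tfrac12v^2+2v-c_E-\tfrac32}+O(\e^3).
\end{split}
\end{equation}
Now write $v=v_0+w$. Since $\av{v_0}=-\frac12$ and $\av{v_0^2}=\frac32$, the term of order $\e$ vanishes at $v=v_0$, and by \eqref{three},
\begin{equation}\label{first}
 \av{v^2-v-2}=\av{\kappa(\phi-1)}+\av{w^2}.
\end{equation}
The coefficient of $\e^2$ is $-\frac74-c_E+O(\|w\|)$, as $\|w\|\lesssim1$. By \eqref{int3}, the value $c_E=4+2\zeta(3)$ is exactly the one for which
\[
 \tfrac74+c_E=\tfrac12\av{\kappa^2}.
\]
Introduce the function
\[
 Y(\xi,\phi):=\xi(\phi-1)-(\phi-1-\log\phi)-\tfrac12\xi^2\qquad(\xi\in\R,\ \phi>0).
\]
Using $\e^2\|w\|\le\e\|w\|^2+\e^3$, we can rewrite \eqref{taylor} as
\begin{equation}\label{master}
 \bigl|\cF(Q)-W(\mu)-\log\cS_\infty-\av{Y(\e\kappa,\phi)}\bigr|\le C_1(\e\|w\|^2+\e^3),
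\end{equation}
for an absolute constant $C_1$.

\subsection{The upper bound}
For all $\xi\in\R$ and $\phi>0$,
\begin{equation}\label{young}
 Y(\xi,\phi)\le4|\xi|^3(1+\phi).
\end{equation}
Indeed, if $|\xi|\le\frac12$, the maximum over $\phi$ is $-\log(1-\xi)-\xi-\frac12\xi^2\le|\xi|^3$. If $|\xi|>\frac12$, we simply use $Y\le|\xi|(1+\phi)$.

By the last identity in \eqref{three}, the error $\e\|w\|^2$ can be absorbed into the first argument of $Y$. Let $\xi:=\e\kappa+(C_1+1)\e\,\cH w$. Then
\[
 \av{Y(\e\kappa,\phi)}+C_1\e\|w\|^2=\av{Y(\xi,\phi)}+\tfrac12\av{\xi^2-\e^2\kappa^2}-\e\|w\|^2.
\]
Since $|\xi|\lesssim\e\lambda$, the first term on the right is at most $C\e^3$, by \eqref{young} and \eqref{mom}. The second is at most $C\e^2\|w\|$, because $\|\cH w\|\le2\|w\|\lesssim1$. Finally, $C\e^2\|w\|-\e\|w\|^2\le C^2\e^3$. So \eqref{master} gives the upper bound in Lemma \ref{lem:exp}.

\subsection{The lower bound}
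Define $v$ by $\int_0^1v\,dy=0$ and
\[
 yv'=\phi:=\begin{cases}1+\e\kappa&(\e^4<y<1),\\ y&(0<y\le\e^4).\end{cases}
\]
For large $\mu$ we have $0<\phi\le2$, so $|v|\le2+2|\log y|$. The oscillation of $v$ is $O(\log\mu)$, and $1\le v'\le2\e^{-4}$. Thus $Q=\mu+v/\mu$ is a profile with the properties assumed in Lemma \ref{lem:lin}(ii).

By \eqref{three}, $\|w\|\le4\|\phi-1\|\lesssim\e$. For $y>\e^4$,
\[
 Y(\e\kappa,\phi)=\log(1+\e\kappa)-\e\kappa+\tfrac12(\e\kappa)^2\ge0.
\]
For $y\le\e^4$ we have $|Y(\e\kappa,\phi)|\lesssim\lambda^2$, which contributes $O(\e^4\log^2\e)$ to the average. So \eqref{master} gives the lower bound, and Lemma \ref{lem:exp} is proved.

\subsection{Proof of Lemma \ref{lem:key}}
(i) By \eqref{loc2} we may assume that $m$ is large. Let $Z$ be as in Lemma \ref{lem:quant}. By \eqref{loc1} and \eqref{loc2},
\[
 \int_{u>3}G(u)dx=\int_{3<u\le m/2}G(u)dx+G(\tfrac m2)A(\tfrac m2)+Z=Z+O(e^{-m/4}).
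\]
If $Z<1$ we are done. Otherwise Lemmas \ref{lem:quant}, \ref{lem:lin}(i) and \ref{lem:exp} give
\[
 \log Z=\cF(Q)-\av{T(Q)}\le\log\cS_\infty+Cm^{-6}.
\]

(ii) Take the profile $Q$ given by Lemma \ref{lem:exp}, and the function $u_\mu$ given by Lemma \ref{lem:lin}(ii). Substituting $h=Q(y)$ and using Jensen's inequality, we get
\begin{align*}
 \int_{u_\mu>\mu/2}G(u_\mu)dx&\ge\int_{\mu/2}^\infty G'A\,dh\ge\av{\frac{G'(Q)Q'}{2(1-y)}e^{-T(Q)}}\\
 &\ge e^{\cF(Q)-\av{T(Q)}}\ge\cS_\infty-C\mu^{-6}.
\end{align*}
This proves Lemma \ref{lem:key}, and with it Theorem \ref{thm:main}.\qed

\section{The case of the disk}\label{sect:disk}
We prove Theorem \ref{thm:disk} by listing the changes. Use $t=-\log|x|^2>0$, so that $e^{-t}dt$ is the normalized area on $D$. The set $X$ now consists of the non-decreasing, locally absolutely continuous $u$ on $[0,\infty)$ with $u(0)=0$ and $K(u)\le1$. Put
\[
 E(h):=e^{h^2},\qquad G(h):=E(h)(1-h^{-2}-c_Dh^{-4}),\qquad W(\mu):=\mu^2,
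\]
and replace $\cS_\infty$ by $e$. The inequalities for $E$ and $G$ in Section \ref{sect:not} remain true.

In Lemma \ref{lem:two}, the choice $t_0=0$ gives $A(h)^3A(k)\le e^{-(h+k)^2}$ for $0<h\le k$. So $\rho(h)^3\rho(k)\le e^{-2h(k-h)}$, which implies the final bound in \eqref{rho2}. Lemma \ref{lem:loc} follows as before, with the last conclusion replaced by $A(1/m)\gtrsim1$. Lemma \ref{lem:quant} is unchanged.

In Lemma \ref{lem:lin} no Bessel function is needed. For (i), define $f$ for all $t>0$. Then $\int_0^\infty f\dot u\,dt=\mu$ and $\int_0^\infty f^2dt=\av{T(Q)}$, so $\av{T(Q)}\ge\mu^2$. For (ii), let $u=t/\mu$ up to $t_0=\mu h_0$, and continue by \eqref{theta} with $\alpha=1/\mu$. By \eqref{inner}, $K(u)=1$ and $\av{T(Q)}=\mu^2$. Also $A(h)=e^{-\mu h}$ for $h\le h_0$, so the lower bound on the area becomes $A(1/\mu)\gtrsim1$.

For Lemma \ref{lem:exp}, we now have
\[
 \log G'(h)=h^2+\log(2h)-h^{-2}+(\tfrac12-c_D)h^{-4}+O(h^{-6}),
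\]
and \eqref{taylor} becomes
\begin{align*}
 \cF(Q)-\mu^2={}&1-\av{\phi-1-\log\phi}+\e\av{v^2+v-1}\\
 &+\e^2\av{-\tfrac12v^2+2v+\tfrac12-c_D}+O(\e^3).
\end{align*}
By \eqref{three} and \eqref{first}, $\av{v^2+v-1}=\av{(\kappa-1)(\phi-1)}+\av{w^2}$. The coefficient of $\e^2$ is $-\frac54-c_D+O(\|w\|)$, and by \eqref{int3},
\[
 \tfrac54+c_D=\tfrac{11}4+2\zeta(3)=\tfrac12\av{(\kappa-1)^2}.
\]
So \eqref{master} holds with $\kappa-1\ge0$ in place of $\kappa$, and the rest of Section \ref{sect:exp} applies with this replacement. This proves Lemma \ref{lem:key} on the disk, with $A(1/\mu)\gtrsim1$ in (ii).

Finally, the proof of Theorem \ref{thm:main} carries over with $u^{2p}$ in place of $u^{2+2p}$, since $\int u^{2p}dx\ge m^{-2p}A(1/m)\gtrsim m^{-2p}$, and likewise for $u_\mu$. As the measure is finite, the region $u\le3$ gives a bounded contribution, and \eqref{low} follows by bounded convergence. Its limit is zero for $u\equiv0$ because $g(0)=0$.\qed

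\appendix
\section{The explicit integrals}\label{app}
From $\int_0^1y^{n-1}\log^jy\,dy=(-1)^jj!\,n^{-j-1}$ we get $\av{\log y}=-\frac32$, $\av{\log^2y}=\frac72$ and $\av{\log(1-y)}=-\frac12$. Hence
\begin{equation}\label{int1}
 \av{\lambda}=2,\qquad\av{v_0}=-\tfrac12,\qquad\av{v_0^2}=\tfrac32.
\end{equation}
The functions $2(1-y)$ and $2(1-y)(2v_0-1)$ have the primitives $2y-y^2$ and $2y(2-y)\log y-2y$. Since $2y(1-y)\cH f=y\int_0^1f-\int_0^yf$, it follows that
\begin{equation}\label{int2}
 \cH[2(1-y)]=-\tfrac12,\qquad\cH[2(1-y)(2v_0-1)]=\kappa.
\end{equation}
Lastly, expanding $(1-y)^{-1}$ in a geometric series,
\begin{equation}\label{int3}
\begin{split}
 \av{\kappa}&=-2\int_0^1(2-y)\log y\,dy=\tfrac72,\\
 \tfrac12\av{\kappa^2}&=\int_0^1\Bigl(\frac1{1-y}+3-y\Bigr)\log^2y\,dy=2\zeta(3)+\tfrac{23}4.
\end{split}
\end{equation}

\end{document}
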